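\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title{Digits of alternating multizeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{applem}{Lemma A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\AZ}{\mathcal{AZ}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We prove that linear independence of alternating multizeta values and their conjugates modulo $\zeta_A(q-1)$ forces independence of their digits: after division by a suitable power of the Carlitz period, any prescribed finite blocks of digits occur simultaneously. For example, when $q=3$ every finite word occurs in the expansion of the analogue of $\zeta(5)/\pi^5$. For every $q$, every alternating multizeta value has positive entropy after such a division.
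\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
In this paper, we study the digits of Harada's {\it alternating multizeta values} (AMZVs in short) \cite{H}. For $\fs=(s_1,\ldots,s_r)\in\mathbb{N}^r$ and $\be=(\epsilon_1,\ldots,\epsilon_r)\in(\F_q^{\times})^r$, these are the Laurent series
\[
\zeta_A(\fs;\be)=\sum_{\substack{a_1,\ldots,a_r\in A_+\\ \deg a_1>\cdots>\deg a_r}}\frac{\epsilon_1^{\deg a_1}\cdots\epsilon_r^{\deg a_r}}{a_1^{s_1}\cdots a_r^{s_r}}\in\F_q((1/\theta)).
\]
The notation is explained in \S\ref{No}. They enter the period matrices of \cite{H} divided by powers of the Carlitz period $\tilde\pi$. Accordingly, we divide them by powers of its one-unit part
\[
\Pi:=\prod_{i\geq1}(1-\theta^{1-q^i})^{-1},
\]
which is the analogue of $\pi$. We obtain the following results.
\begin{itemize}
\item[(A).] Independence of the digits of several values (Theorem \ref{main})
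\item[(B).] Positive entropy for every AMZV (Corollary \ref{corent})
\item[(C).] Maximal complexity of individual values (Corollary \ref{cormax})
\item[(D).] Low complexity is not preserved by products (Corollary \ref{corprod})
\end{itemize}

A sequence over a finite alphabet is called {\it disjunctive} if it contains every finite word. In characteristic zero, the following weak form of normality is expected (see \cite[Conjecture 1.1]{F}).
\begin{conj}
The expansions of $\pi$, $\log2$ and $\zeta(3)$ are disjunctive in every base.
\end{conj}
No case of it is known, and the same question is open for quotients such as $\zeta(5)/\pi^5$.

In characteristic $p$, the algebraic relations among these values are by now well understood. We have
\begin{itemize}
\item[(a).] Transcendence of $\zeta_A(n)/\tilde\pi^n$ for $(q-1)\nmid n$ (Yu \cite{Y})
\item[(b).] The grading by weight (Chang \cite{C}, Harada \cite{H})
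\item[(c).] All linear relations (\cite{CCM2} for trivial signs, \cite{IKLNP} for AMZVs)
\item[(d).] A polynomial basis in the case of trivial signs (Lai \cite{L})
\end{itemize}
Much less is known about digits. By the theorems of Christol and Cobham, an algebraic series has only $O(L)$ distinct blocks of length $L$. The closest work to ours is that of Firicel \cite{F}, who proved that $1/\Pi$ has $\Theta(L^2)$ such blocks for $q=2$ and $\Theta(L)$ for $q>2$. She also showed that the series of polynomial complexity, and those of zero entropy, form vector spaces over $\F_q(\theta)$, and she left open what happens for products. We show that the low complexity of $1/\Pi$ is exceptional.

We call $n\in\mathbb{N}$ {\it admissible} if one of the following holds:
\begin{itemize}
\item $n\equiv-1\pmod{pq}$;
\item $q=p$, $p\nmid n$, and the sum of the base $p$ digits of $n$ is at least $p$.
\end{itemize}
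Thus for prime $q$, almost every $n$ prime to $p$ is admissible. Let $\AZ$ be the $k$-algebra of AMZVs, and let $\AZ_{\leq n}$ be the span of $1$ and the AMZVs of weight at most $n$. The substitutions $\theta\mapsto c\theta$ $(c\in\F_q^\times)$ and the automorphisms of $\F_q$ generate a finite group $G$ acting on $\AZ$. It is trivial for $q=2$.

\begin{thm}\label{main}
Let $n$ be admissible and let $Z_1,\ldots,Z_m\in\AZ_{\leq n}$.
\begin{itemize}
\item[(i)] Suppose that the $\sigma Z_i$ $(\sigma\in G,\ 1\leq i\leq m)$ are $k$-linearly independent modulo $\zeta_A(q-1)\AZ$. Then any $m$ words of equal length over $\F_q$ occur at a common position in the expansions of $Z_1/\Pi^n,\ldots,Z_m/\Pi^n$ in base $\theta$.
\item[(ii)] Suppose that the $Z_i$ lie in $\F_p((\theta^{1-q}))$ and are $k$-linearly independent modulo $\zeta_A(q-1)\AZ$. Then the same holds for words over $\F_p$ and expansions in base $\theta^{q-1}$.
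\end{itemize}
\end{thm}

The conclusion of (i) says that the shifted digit sequences satisfy no polynomial relation, under termwise multiplication, other than the consequences of $X^q=X$. This is much stronger than linear independence. As a special case, if $q=p>2$ and $n$ is admissible and prime to $p-1$, then $\zeta_A(n)/\Pi^n$ is disjunctive. Alternating values are needed even here, since they are the conjugates of $\zeta_A(n)$.

Some hypotheses of this kind are necessary. Neither $1/\Pi$ nor a rational multiple of a $p$-th power is disjunctive, and $\zeta_A(q-1)^e/\Pi^n$ is such a multiple when $p\mid n-e(q-1)$. We do not prove normality, and our method gives no information on the digits of $\Pi$ or $\zeta_A(\fs;\be)$ themselves.

The proof does not use the criterion of \cite{ABP}. The digits at a position $M$ are computed from digits at a much smaller scale by a product of matrices over $\F_p[T^{\pm1}]$, one for each leading base $q$ digit of $M$. Here $T=\theta^{q-1}$ acts as the shift. This is the formalism of regular sequences \cite{AS}, and the idea that a large semigroup commuting with the shift should force density goes back to Furstenberg \cite{Fu}. A missing block gives a polynomial relation of some degree $s$, which is linear on tensor powers of these matrices. Using an identity of Razmyslov and Zubrilin \cite{R,Z}, we show that linear combinations of matrix products shift the $s$ tensor factors independently (\S\ref{sectensor}). The relation then splits into linear ones, and these force a certain $\theta$-adic value to vanish (\S\ref{secmain}). In \S\ref{sectheta} we show that such vanishing implies divisibility by $\zeta_A(q-1)$. That step is modelled on the $v$-adic multizeta values of Chang and Mishiba \cite{CM}, the conjecture of Chang, Chen and Mishiba on their relations \cite{CCM1}, and Chen's $v$-adic criterion \cite{Ch}. We prove directly what we need.

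\section{Notations and Definitions}\label{No}
We use the following symbols.
\begin{itemize}
\setlength{\leftskip}{1.0cm}
\item[$A$, $A_+$] \quad $\F_q[\theta]$ and its monic elements, where $q$ is a power of the prime $p$.
\item[$k$, $k_\infty$] \quad $\F_q(\theta)$ and $\F_q((1/\theta))$.
\item[$|\cdot|$] \quad the absolute value on $\overline{k_\infty}$ with $|\theta|=q$.
\item[$T$, $\Lambda$] \quad $\theta^{q-1}$ and $\F_p[T,T^{-1}]$.
\item[$k_0$, $k_{0,\infty}$] \quad $\F_p(T)$ and $\F_p((1/T))$.
\item[$x_d$] \quad $\theta^{q^d-1}=T^{(q^d-1)/(q-1)}$, so that $x_{d+1}=Tx_d^q$.
\item[$\ell_d$] \quad $\prod_{i=1}^d(\theta-\theta^{q^i})$.
\item[$P_d$] \quad $\prod_{i=1}^{d-1}(1-x_i)=\theta^{1-d}\ell_{d-1}$.
\item[$\|u\|$] \quad the largest absolute value of an exponent of $T$ (or of $T_1,\ldots,T_s$) in $u$.
\end{itemize}

The {\it weight}, {\it depth} and {\it character} of $(\fs;\be)$ are $\sum s_i$, $r$ and $\prod\epsilon_i$. The empty index has the value $1$. Let $S_d(s)$ be the sum of $a^{-s}$ over the monic $a$ of degree $d$. We write $S_{<d}(\fs;\be)$, resp.\ $S_{\geq d}(\fs;\be)$, for the part of the series $\zeta_A(\fs;\be)$ in which all $\deg a_i$ are $<d$, resp.\ $\geq d$.

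We recall three known results. First, $\zeta_A(q-1)\in k^\times\Pi^{q-1}$ by Carlitz \cite{Ca}.

\begin{thm}[\cite{AT}]\label{AT}
For $s\in\mathbb{N}$ there are $\Gamma_s\in A_+$ and $Q_s\in A[y]$ with $\deg_yQ_s\leq(s-1)q/(q-1)$ such that $\Gamma_sS_d(s)=Q_s(\theta^{q^d})/\ell_d^s$ for all $d\geq0$. In particular $|S_d(s)|=O(|\theta|^{-q^d})$.
\end{thm}

\begin{thm}[\cite{H}, see also \cite{IKLNP}]\label{grading}
The $k$-span $\AZ$ of the AMZVs is an algebra, graded by the weight and by the character.
\end{thm}
The grading by characters is contained in the proof of the last lemma of \cite[\S4]{H}. It is shown there that a minimal relation can be scaled so that its coefficients lie in $k\chi_j^{1/(q-1)}$, where the $\chi_j$ are the characters. So a minimal relation over $k$ involves only one character.

We put $\cI:=\zeta_A(q-1)\AZ$. We denote by $\cI_r\subset\cI$ the $k$-span of the $\zeta_A(q-1)^e\zeta_A(\fs;\be)$ with $e\geq1$ and $\fs$ of depth less than $r$.

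\begin{defn}
The {\it digits in base $\theta$} of $\xi\in k_\infty^m$ are the coefficients in $\F_q^m$ of $\theta^{-1},\theta^{-2},\ldots$. If they contain $N(L)$ distinct blocks of length $L$, the {\it entropy} of $\xi$ is $\lim L^{-1}\log N(L)$. We call $\xi$ {\it disjunctive in base $\theta$} if $N(L)=q^{mL}$ for all $L$. For $\xi\in k_{0,\infty}^m$ we define the same notions {\it in base $T$}, with digits in $\F_p^m$.
\end{defn}

\section{Fundamental properties}
In this section, we reduce the problem to base $T$ and attach a difference system to AMZVs.

\subsection{Entropy and conjugates}
\begin{lem}\label{entropy}
Multiplication by an element of $k^\times$ preserves entropy and disjunctivity in base $\theta$. The same holds for $k_0^\times$ in base $T$.
\end{lem}
\begin{proof}
Let $g$ be a polynomial of degree $t$. A block of length $L+t$ of $\xi$ determines a block of length $L$ of $g\xi$, and it is determined by that block and its own first $t$ digits. So the entropies agree. Since $N(L+L')\leq N(L)N(L')$, disjunctivity is equivalent to maximal entropy.
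\end{proof}

The group $G$ is the Galois group of $k/k_0$ and of $k_\infty/k_{0,\infty}$. It fixes $\Pi$. The substitution $\theta\mapsto c\theta$ multiplies $S_d(s)$ by $c^{-ds}$, so it replaces each sign $\epsilon_i$ by $\epsilon_ic^{-s_i}$ in $\zeta_A(\fs;\be)$ and in $S_{<d}(\fs;\be)$. An automorphism of $\F_q$ acts on the signs only. Thus $G$ preserves $\AZ$, $\cI$, weights and depths.

Fix an $\F_p$-basis of $\F_q$ containing $1$. Its products $\beta$ with $1,\theta,\ldots,\theta^{q-2}$ form a basis of $k_\infty/k_{0,\infty}$ and of $\F_q[\theta^{\pm1}]/\Lambda$. We write $\xi=\sum_\beta\beta\xi_\beta$ and call the $\xi_\beta$ the {\it coordinates} of $\xi$. The matrix $(\sigma\beta)_{\sigma,\beta}$ is invertible, so the coordinates and the conjugates of $\xi$ are related by a fixed invertible matrix over $k$. Moreover, $\xi$ is disjunctive in base $\theta$ if $(\xi_\beta)_\beta$ is disjunctive in base $T$.

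\subsection{Difference systems}
\begin{defn}\label{system}
An {\it $n$-system} for $Z_1,\ldots,Z_m\in k_{0,\infty}$ consists of a matrix $\Phi\in{\rm Mat}_N(\Lambda[x])$ and columns $B_d\in\Lambda^N$ $(d\geq1)$ with the following properties.
\begin{itemize}
\item[(i)] $B_{d+1}=\Phi(x_d)B_d$.
\item[(ii)] $\Phi$ is block upper triangular. Its first diagonal block is $(1-x)^nI_m$. The others have the form $(1-x)^{n'}C$, where $n'\geq0$ and $C$ is a matrix over $\Lambda$ whose eigenvalues have absolute value less than $1$.
\item[(iii)] $|B_{d,i}/P_d^n-Z_i|\leq|\theta|^{-q^d/2}$ for $1\leq i\leq m$ and all large $d$.
\end{itemize}
\end{defn}
Note that (i) gives $\|B_d\|=O(q^d)$.

Let $Z_1,\ldots,Z_m\in k_{0,\infty}$ be $k$-linear combinations of AMZVs of weight at most $n$ and depth at most $r$. For each index $(\fs;\be)$ that occurs, say of depth $t$, and for $0\leq j\leq t$, put $w_j=s_1+\cdots+s_j$ and
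\[
b_{j,d}:=(\epsilon_1\cdots\epsilon_j)^d\,P_d^n\,\ell_{d-1}^{-w_j}\,\Gamma_{s_{j+1}}\cdots\Gamma_{s_t}\,S_{<d}(s_{j+1},\ldots,s_t;\epsilon_{j+1},\ldots,\epsilon_t).
\]
By Theorem \ref{AT} and $\ell_d=\theta(1-x_d)\ell_{d-1}$, we have
\[
b_{j,d+1}=\epsilon_1\cdots\epsilon_j\Bigl(\frac{(1-x_d)^{n-w_j}}{\theta^{w_j}}b_{j,d}+\frac{(1-x_d)^{n-w_{j+1}}}{\theta^{w_{j+1}}}Q_{s_{j+1}}(\theta x_d)\,b_{j+1,d}\Bigr),
\]
where the second term is absent for $j=t$. Hence $b_{j,d}\in\F_q[\theta^{\pm1}]$.

After multiplying all $Z_i$ by a nonzero element of $\F_p[T]$, which is harmless by Lemma \ref{entropy}, each $Z_i$ is an $A$-linear combination of the $\Gamma_{s_1}\cdots\Gamma_{s_t}\zeta_A(\fs;\be)$. Let $B_{d,i}$ be the coordinate at $\beta=1$ of the same combination of the $b_{0,d}$. As the remaining entries of $B_d$ we take all coordinates of all $b_{j,d}$ with $j\geq1$, in increasing order of $j$. This is an $n$-system. Indeed, the matrices $C$ are those of multiplication by $\epsilon_1\cdots\epsilon_j\theta^{-w_j}$, and (iii) follows from Theorem \ref{AT}. We call it the {\it multizeta system} of $Z_1,\ldots,Z_m$.

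\section{$\theta$-adic values}\label{sectheta}
In this section, we attach $\theta$-adic values to an $n$-system and study when they vanish. Put $y=\theta x$. The substitution $x\mapsto Tx^q$ becomes $y\mapsto y^q$, so
\[
f:=\prod_{i\geq0}(1-y^{q^i}/\theta)^n\in\Lambda[[x]]
\]
satisfies $f(Tx^q)(1-x)^n=f(x)$.

By Definition \ref{system} (ii), each row $c\in k_0^m$ extends uniquely to a row in $k_0^N$ fixed by $\Phi(0)$. This row is the constant term of a unique $\rho_c\in k_0[[x]]^N$ with
\[
\rho_c(Tx^q)\Phi(x)=\rho_c(x).
\]
The first $m$ entries of $\rho_c$ are $cf$. If $\rho_c(0)\in\Lambda^N$, induction on $j$ shows that the coefficient of $x^j$ lies in $\Lambda^N$ and has $\|\cdot\|=O(j+1)$. Therefore, for large $d$, the series
\[
z(c):=\rho_c(x_d)B_d\in\F_p((T))
\]
converges and does not depend on $d$. The map $z$ is $k_0$-linear.

\begin{lem}\label{lift}
If $c\neq0$ and $z(c)=0$, there is a row $\omega\in k_0(x)^N$, whose first $m$ entries are $c$, such that $\omega(x_d)B_d=0$ for all large $d$.
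\end{lem}
\begin{proof}
We may assume $\rho_c\in\Lambda[[x]]^N$. Among its entries choose a basis $f_1,\ldots,f_t$ of their $k_0(x)$-span, where $f_1$ is one of the first $m$ entries. Write $\rho_c=\sum f_\alpha\omega_\alpha$ with $\omega_\alpha\in k_0(x)^N$. The first $m$ entries of $\omega_1$ form a nonzero multiple of $c$. Let $g\in\Lambda[x]$ be a common denominator and put $\beta_\alpha=(g\omega_\alpha)(x_d)B_d\in\Lambda$. Then $\sum f_\alpha(x_d)\beta_\alpha=0$. It suffices to show that all $\beta_\alpha$ vanish when $d$ is large.

Suppose they do not, and write $x_d=T^h$. After multiplication by a power of $T$, the $\beta_\alpha$ are polynomials of degree at most $Ch$, with an integer $C$ independent of $d$, and one of them has nonzero constant term. Write $\beta_\alpha=\sum_{i=0}^C\beta_{\alpha,i}T^{ih}$, where the exponents in $\beta_{\alpha,i}$ lie in $[-h/2,h/2)$. With $f_\alpha=\sum_jf_{\alpha,j}x^j$ we get
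\[
\sum_{j\geq0}T^{jh}E_j=0,\qquad E_j:=\sum_{\alpha,i}f_{\alpha,j-i}\beta_{\alpha,i},\qquad\|E_j\|\leq h/2+O(j+1).
\]
So for fixed $J$ and large $h$, none of $E_0,\ldots,E_J$ contains a term $T^l$ with $|l|<h/4$.

The series $x^if_\alpha$ $(0\leq i\leq C)$ are $k_0$-linearly independent, and they remain so modulo $x^{J+1}$ for some $J$. Hence there is $0\neq\Delta\in\Lambda$ such that each $\Delta\beta_{\alpha,0}$ is a $\Lambda$-linear combination of $E_0,\ldots,E_J$, with $\Delta$ and the coefficients independent of $d$. Thus $\Delta\beta_{\alpha,0}$ contains no term $T^l$ with $|l|<h/8$. But for some $\alpha$ its lowest exponent is that of $\Delta$. This is a contradiction.
\end{proof}

\begin{prop}\label{divisible}
For the multizeta system, $z(c)=0$ implies $\sum c_iZ_i\in\cI_r$.
\end{prop}
\begin{proof}
We restrict to large $d\equiv1\pmod{q-1}$. Then $\epsilon^d=\epsilon$ for all signs, and $\ell_{d-1}$ is fixed by $G$. By Lemma \ref{lift}, and since coordinates are linear combinations of conjugates, $\sum c_iB_{d,i}/P_d^n$ is a fixed finite sum of terms
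\begin{equation}\label{terms}
R(x_d)\,\ell_{d-1}^{-w}\,S_{<d}(\fs;\be),\qquad R\in k(x),\quad w\geq1,\quad{\rm dep}(\fs)<r.
\end{equation}
Put $\eta_d=\theta^{-(q^d-1)/(q-1)}$, so that $\eta_d^{q-1}=1/x_d$. Below, $E$ stands for various series in $k((X))$ that are independent of $d$ and converge for small $|X|>0$. We have
\[
\ell_{d-1}^{-1}=\theta\,\Pi\,\eta_d\prod_{i\geq0}(1-\theta^{1-q^i}x_d^{-q^i})=\Pi\,\eta_dE(\eta_d^{q-1}).
\]
By Theorem \ref{AT}, $\Gamma_s\ell_{d-1}^sS_{d+j}(s)$ is the value at $y=\theta x_d$ of $Q_s(y^{q^j})\prod_{i=0}^j(\theta-y^{q^i})^{-s}$. For $|y|>|\theta|$ this function is bounded by $|y|^{-q^j+O(1)}$. Hence $S_{\geq d}(\fs;\be)=\ell_{d-1}^{-{\rm wt}(\fs)}E(\eta_d^{q-1})$. Omitting the signs from the notation, we also have
\[
\zeta_A(s_1,\ldots,s_t)=\sum_{j=0}^tS_{\geq d}(s_1,\ldots,s_j)\,S_{<d}(s_{j+1},\ldots,s_t).
\]
By induction on the depth, each term \eqref{terms} is therefore a finite sum of terms
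\[
\zeta_A(\fs';\be')\,(\Pi\eta_d)^{w'}E(\eta_d^{q-1}),\qquad w'\geq1,\quad{\rm dep}(\fs')<r.
\]
So $\sum c_iB_{d,i}/P_d^n$ is the value at $\eta_d$ of a fixed convergent Laurent series. Its limit $\sum c_iZ_i$ must be the constant term of that series. Only those $w'$ divisible by $q-1$ contribute to the constant term, which thus lies in $\cI_r$.
\end{proof}

\section{Digit operators}\label{secdigit}
In this section, we fix an $n$-system and compute the digits of the $Z_i/\Pi^n$ by products of matrices.

\subsection{The module $U$}
Choose an integer $D>\deg_x\Phi$ so large that, for $|i|\geq D$ and all $d$, no entry of $x_d^iB_d$ contains a term $T^l$ with $|l|\leq2q^d$. For $0\leq a<q$, we let the letter $[a]$ act on rows $u\in\Lambda[x^{\pm1}]^N$ by
\[
u[a]:=x^{-a}u(Tx^q)\Phi(x).
\]
This action preserves the rows involving only powers $x^i$ with $|i|\geq D$. Let $U$ be the quotient by these rows. It is a free $\Lambda$-module of finite rank, and we represent its elements by rows involving only $|i|<D$. A power series defines an element of $U$ by truncation.

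Let $\cW$ be the monoid of the $T^lw$, where $T$ is central, $l\in\mathbb{Z}$, and $w$ is a word in the letters. The {\it length} of $T^lw$ is $|l|$ plus the length of $w$. This monoid acts on $U$ on the right. Replacing $\Phi$ by the scalar $(1-x)^n$ gives a module $U_0$, and the first $m$ entries give an equivariant surjection $U\to U_0^m$.

In the basis $(y^i)$, the operator $u\mapsto u(Tx^q)(1-x)^{n'}$ has a matrix over $\F_p[1/\theta]$. Modulo $1/\theta$ it is $y^i\mapsto y^{qi}$. So $1$ is a simple eigenvalue, and the other eigenvalues are integral over $\F_p[1/T]$ and have absolute value less than $1$. By Definition \ref{system} (ii), all eigenvalues of $[0]$ on the kernel of $U\to U_0^m$ have absolute value less than $1$.

It follows that the projector of $[0]$ at the eigenvalue $1$ on $U_0\otimes k_0$ is $u\mapsto\phi(u)f$, where
\[
\phi(u):=\lim_{j\to\infty}\bigl(\text{coefficient of $x^0$ in }u[0]^j\bigr)\in k_0.
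\]
On $U\otimes k_0$ this projector is $u\mapsto\rho_{\bphi(u)}$, where $\bphi:U\to k_0^m$ applies $\phi$ to the first $m$ entries. We put
\[
\gamma_g:=\phi(fg)\in k_0\qquad(g\in\cW).
\]
The next lemma is the only place where admissibility is used. It is proved in the Appendix.

\begin{lem}\label{levels}
Let $n$ be admissible. For $1\leq a<q$ and $j\geq1$, we have $\gamma_{[a]}\neq0$, and
\[
\kappa_{a,j}:=\gamma_{[a][0]^{j-1}[1]}\big/\gamma_{[a]}\gamma_{[1]}
\]
is such that $\kappa_{a,j}-1$ has a zero of finite positive order at $T=\infty$. These orders have greatest common divisor $1$, and they take infinitely many values prime to $p$.
\end{lem}

\subsection{Reading the digits}
For $u\in U$, let $\chi_d(u)\in\F_p$ be the coefficient of $T^0$ in $u(x_d)B_d$.

\begin{lem}\label{window}
There is a constant $C$ with the following property. If $w=[a_{j-1}]\cdots[a_0]$ and $\|u\|+Cj\leq q^d$, then $\chi_d(uw)$ is the coefficient of the monomial $x_d^{a_0}\cdots x_{d+j-1}^{a_{j-1}}$ in $u(x_{d+j})B_{d+j}$.
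\end{lem}
\begin{proof}
Before truncation we have $(u[a])(x_t)B_t=x_t^{-a}u(x_{t+1})B_{t+1}$. Each letter increases $\|u\|$ by at most a constant $C$. By the choice of $D$, the part discarded after applying $[a_i]$ contributes no term $T^l$ with $|l|\leq q^{d+i}$ at the level $t=d+i$. The monomial $x_d^{a_0}\cdots x_{d+i-1}^{a_{i-1}}$ has degree at most $q^{d+i}$ in $T$, so its coefficient is not affected.
\end{proof}

\begin{lem}\label{reading}
There are $\delta>0$, an element $\lambda\in U_0$ with $\phi(\lambda)\neq0$, and lifts $\lambda_1,\ldots,\lambda_m\in U$ of $(\lambda,0,\ldots,0),\ldots,(0,\ldots,0,\lambda)$, with the following property. For every large $d$ and every word $w$ of length at most $\delta q^d$, there are a sign and an integer $M>\delta q^d$ such that
\[
\chi_d(T^l\lambda_iw)=\pm\bigl(\text{coefficient of $T^{-M-l}$ in }Z_i/\Pi^n\bigr)\qquad(1\leq i\leq m,\ |l|\leq\delta q^d).
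\]
\end{lem}
\begin{proof}
For $\alpha\in\mathbb{Z}[1/q]$, let $\Gamma(\alpha)$ be the limit as $t\to\infty$ of the coefficient of $y^{\alpha q^t}$ in $\prod_{0\leq i<t}(1-y^{q^i}/\theta)^n$. It is zero unless $0\leq\alpha<n/(q-1)$. In that range, let $w_0$ be the word of base $q$ digits of the fractional part of $\alpha$, followed by any number of zeros. Then the limit exists, and it equals $\phi(x^{-\lfloor\alpha\rfloor}w_0)$ up to a power of $\theta$. We have $\Gamma(0)=1$ and
\[
\Gamma(\alpha/q)=\sum_{i=0}^n\binom ni(-\theta)^{-i}\,\Gamma(\alpha-i).
\]
If $\alpha$ is the largest element of the support of $\Gamma$ in its class modulo $\mathbb{Z}$, this gives $\Gamma((\alpha+n)/q)\neq0$. Iterating, we find $\alpha$ in the support with $0<\varepsilon:=n/(q-1)-\alpha<1/4$. Take $w_0$ of a length $j$ with $q^{1-j}<\varepsilon/2$. Put $\lambda=x^{-\lfloor\alpha\rfloor}w_0$ and $\lambda_i=(x^{-\lfloor\alpha\rfloor}{\bf e}_i)w_0$, where ${\bf e}_i$ is the $i$-th unit row.

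Let $t$ be $d$ plus the length of $w_0w$. For small $\delta$, Lemma \ref{window} shows that $\chi_d(T^l\lambda_iw)$ is the coefficient in $B_{t,i}$ of $T^{M'-l}$, where $M'$ does not depend on $i$ or $l$. The degree in $\theta$ of this monomial differs from $\alpha q^t$ by at most $q^{t-j+1}+O(t)$. On the other hand, Definition \ref{system} (iii) gives
\[
B_{t,i}=\pm T^{M''}\bigl(Z_i/\Pi^n+O(|\theta|^{-q^t/2})\bigr),\qquad\deg_\theta T^{M''}=\frac{nq^t}{q-1}+O(t).
\]
Put $M=M''-M'$. For large $d$, the number $(q-1)(M+l)$ lies between $\varepsilon q^t/4$ and $2q^t/5$, so the error term does not affect the coefficient.
\end{proof}

\section{Tensor powers of the digit operators}\label{sectensor}
In this section, $n$ is admissible and $s\geq1$ is fixed. Tensor powers are taken over $\F_p$, so $U^{\otimes s}$ is free over $\F_p[T_1^{\pm1},\ldots,T_s^{\pm1}]$. Let $R$ be the subring of symmetric elements of this ring, and let $F=\F_p(T_1,\ldots,T_s)$.

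The monoid $\cW$ acts diagonally on every $U^{\otimes j}$. We extend this action linearly to the monoid algebra $\cA=\F_p[\cW]$. Let $\cA_l$ be the span of the elements of length at most $l$, and put $\cA_F=\cA\otimes F$. Define an $F$-linear form on $\cA_F$ by
\[
\gamma(a):=\phi^{\otimes s}(f^{\otimes s}a),\qquad\text{so that}\quad\gamma(g)=\gamma_g(T_1)\cdots\gamma_g(T_s)\quad(g\in\cW).
\]
Our aim is the following.

\begin{prop}\label{key}
There are a constant $C$ and elements $a_h\in\cA_{C(\|h\|+1)}$ for $h\in R$ such that
\begin{itemize}
\item[(i)] $a_h$ annihilates $U^{\otimes j}$ for $0\leq j<s$;
\item[(ii)] $a_h$ acts on $U^{\otimes s}$ as $ha_1$;
\item[(iii)] $\gamma(a_1)\neq0$.
\end{itemize}
\end{prop}

\subsection{A simple subquotient}
Let $U_F$ be the extension of scalars of $U^{\otimes s}$ to $F$. The eigenvalues of $[0]$ on $U_F$ are products $\mu_1(T_1)\cdots\mu_s(T_s)$ of eigenvalues on $U$. If such a product is $1$, then every $\mu_i$ is a nonzero constant, hence equal to $1$. Let $e\in F[[0]]\subset\cA_F$ be a polynomial in the letter $[0]$ that acts on $U_F$ as the projector at the eigenvalue $1$. Then $U_Fe$ maps isomorphically onto $(Ff^{\otimes s})^{m^s}$, and therefore
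\begin{equation}\label{corner}
eae=\gamma(a)e\quad\text{on }U_F\qquad(a\in\cA_F).
\end{equation}
Define submodules
\[
W:=U_Fe\cA_F,\qquad W':=\{u\in U_F\mid u\cA_Fe=0\}.
\]
Fix $0\neq v\in U_Fe$ and put $V:=v\cA_F/(W'\cap v\cA_F)$. By \eqref{corner}, $Ve=Fv$ and every nonzero element of $V$ generates $v$. So $V$ is simple and its endomorphisms are scalars. Hence $\cA_F\to\End_FV$ is surjective. The form $\gamma$ factors through $\End_FV$. Again by \eqref{corner},
\begin{equation}\label{WW}
Va=0\ \Longrightarrow\ Wa\subset W'\qquad(a\in\cA_F).
\end{equation}

\begin{lem}\label{field}
The field $E$ generated by the $\gamma(g)$ $(g\in\cW)$ contains $R$.
\end{lem}
\begin{proof}
Let $H\subset k_0^\times$ be the group generated by the nonzero $\gamma_g$. It contains $T$ and the $\kappa_{a,j}$, and $\prod_i\kappa(T_i)\in E$ for $\kappa\in H$. By Lemma \ref{levels}, the logarithmic derivatives $\kappa'/\kappa$ $(\kappa\in H)$ have infinitely many different orders at infinity. So there are $\kappa_1,\ldots,\kappa_s\in H$ with $\det\bigl((\kappa_l'/\kappa_l)(T_i)\bigr)\neq0$. By the Jacobian criterion, $F/E$ is finite and separable. It also follows that $H$ is not finitely generated, so its elements have infinitely many zeros and poles in total.

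It remains to show that every $E$-embedding $F\to\overline F$, say $T_i\mapsto T_i'$, permutes the $T_i$. Let $\alpha\in\overline{\F}_p$ be a zero or pole of some $\kappa\in H$, and extend the $(T_1-\alpha)$-adic valuation of $\overline{\F}_p(T_1,\ldots,T_s)$ to $\overline F$. Then $\prod\kappa(T_i')=\prod\kappa(T_i)$ is not a unit. So some $T_j'$ reduces to a point $\beta\in\overline{\F}_p\cup\{\infty\}$. The same $j$ occurs for infinitely many $\alpha$.

Let $Q(T_1,\ldots,T_s,X)$ be the irreducible polynomial over $\overline{\F}_p$ satisfied by $T_j'$. For all but finitely many of these $\alpha$, the point $\beta$ is finite and $Q(\alpha,T_2,\ldots,T_s,\beta)=0$. So the coefficients of $Q$ with respect to $T_2,\ldots,T_s$ have infinitely many common zeros in the plane, and hence a common factor. As $Q$ is irreducible, it involves only $T_1$ and $X$.

We apply this argument to each $T_i$. After renumbering, $T_i'$ is algebraic over $\F_p(T_i)$ for all $i$. For $\kappa\in H$, the quotients $\kappa(T_i')/\kappa(T_i)$ are algebraic functions of distinct variables with product $1$, so they are constants. Taking $\kappa=T$ gives $T_i'=\zeta_iT_i$. Taking $\kappa=\kappa_{a,j}$, whose value at infinity is $1$, gives $\kappa_{a,j}(\zeta_iT)=\kappa_{a,j}(T)$. Now $\zeta_i=1$ by Lemma \ref{levels}.
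\end{proof}

\begin{lem}\label{integral}
The $T_i^{\pm1}$ are integral over the ring generated by the eigenvalues of the elements of $\cW$ on $V$.
\end{lem}
\begin{proof}
Let $j$ run through the positive multiples of a large power of $p$. Then $[0]^j$ is semisimple on $U_0\otimes\overline{k_0}$, so $\gamma_{[1][0]^j[1]}=\sum_\mu C_\mu\mu^j$, where $\mu$ runs through the nonzero eigenvalues of $[0]$. We have $C_1=\gamma_{[1]}^2\neq0$. By Lemma \ref{levels}, $C_\mu\neq0$ for some $\mu\neq1$.

Expand $\gamma([1][0]^j[1])=\prod_i\gamma_{[1][0]^j[1]}(T_i)$. Since $1$ is the only nonzero constant eigenvalue, the exponential $\mu(T_i)^j$ arises from exactly one term. Hence $\mu(T_i)$ is an eigenvalue of $[0]$ on $V$, and so are its conjugates over $\F_p(T_i)$. The norm of $\mu$ is a nonzero element of $\F_p[1/T]$ of absolute value less than $1$, so it is not constant. Thus $1/T_i$ is integral. Finally, $T\in\cW$ acts as $T_1\cdots T_s$, so $T_i$ is integral too.
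\end{proof}

\subsection{The Capelli polynomial}
The next lemma is a form, with control of lengths, of the classical comparison between a prime PI algebra and its trace ring.

\begin{lem}\label{capelli}
Let $\psi$ be a nonzero $F$-linear form on $\End_FV$. There are a constant $C$ and elements $c_h\in\cA_{C(\|h\|+1)}$ for $h\in R$ such that $c_h=hc_1$ on $V$ and $\psi(c_1)\neq0$.
\end{lem}
\begin{proof}
Let $\nu=\dim_F\End_FV$. Let $\cT\subset F$ be the ring generated by the coefficients of the characteristic polynomials of all maps $L:Y\mapsto gYg'$ on $\End_FV$, for $g,g'\in\cW$. By Lemma \ref{integral}, $R$ is integral over $\cT$.

We claim that $R$ lies in the fraction field $E'$ of $\cT$. The trace of $L$ is $\tr(g)\tr(g')$, so $E'$ contains all quotients of traces of elements of $\cW$. Choose a basis $g_1,\ldots,g_\nu\in\cW$ of $\End_FV$. The trace form is nondegenerate, so Cramer's rule shows that every $g\in\cW$ has its coordinates in $E'$. Thus $\bigoplus E'g_i$ is an $E'$-algebra. It contains the projector $e$, because the minimal polynomial of $[0]$ on $V$ is defined over $E'$. By \eqref{corner}, $\gamma(g)\in E'$ for all $g$. The claim follows from Lemma \ref{field}.

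Choose finitely many of the above coefficients, generating a ring $\cT_0$, such that $\cT_0[R]$ is a finite $\cT_0$-module contained in the fraction field of $\cT_0$. Take $0\neq\Delta\in\cT_0$ with $\Delta\cT_0[R]\subset\cT_0$. Every $h\in R$ is a polynomial of degree $O(\|h\|)$ in the elementary symmetric functions and $(T_1\cdots T_s)^{-1}$. Each of these acts on fixed module generators of $\cT_0[R]$ by a fixed matrix over $\cT_0$. Hence $\Delta h$ is a polynomial of degree $O(\|h\|+1)$ in the chosen generators of $\cT_0$.

Now consider the Capelli polynomial
\[
c(Y_1,\ldots,Y_\nu):=\sum_{\pi\in\mathfrak{S}_\nu}{\rm sgn}(\pi)\,X_0Y_{\pi(1)}X_1\cdots Y_{\pi(\nu)}X_\nu.
\]
If the $Y_i$ are the $\nu$ matrix units, we can choose matrix units $X_i$ so that only $\pi=1$ contributes and the value is any given matrix unit. By multilinearity, there are therefore $X_i,Y_i\in\cW$ with $\psi(c(Y))\neq0$. Since $c$ is alternating in $\nu$ variables on a space of dimension $\nu$, we have
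\[
c\bigl((1+tL)Y_1,\ldots,(1+tL)Y_\nu\bigr)=\det(1+tL)\,c(Y_1,\ldots,Y_\nu)
\]
for all $Y_i$ and an indeterminate $t$. This is the identity of Razmyslov and Zubrilin. Comparing powers of $t$, we see that the product of a generator of $\cT_0$ and a value of $c$ is a sum of values of $c$, in which some $Y_i$ are replaced by $gY_ig'$. This increases lengths by a bounded amount. Iterating, we realize $\Delta h\,c(Y)$ by an element $c_h$ of the required length.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $N'=(U_F/W)\oplus W'$. The projector $e$ annihilates $N'$, so $[0]-1$ is invertible on it. We first show that there is $b\in\cA$ with $\gamma(b)\neq0$ that annihilates $N'$ and all $U^{\otimes j}$ with $j<s$.

Suppose not. Then $\gamma$ factors through the image $\overline{\cA}$ of $\cA$ in $\End N'\times\prod_{j<s}\End U^{\otimes j}$. The image of $\cA_l$ in $\End U^{\otimes j}$ has $\F_p$-dimension $O(l^j)$. So its image in $\End N'$ has dimension $d(l)=O(l^s)$, and $\dim\overline{\cA}_l\leq d(l)+O(l^{s-1})$. The form $\gamma$ vanishes on $([0]-1)\overline{\cA}_{l-1}$, which has dimension at least $d(l-1)$. Hence
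\[
\dim_{\F_p}\gamma(\cA_l)\leq d(l)-d(l-1)+O(l^{s-1}),\qquad\text{so}\quad\sum_{l\leq L}\dim_{\F_p}\gamma(\cA_l)=O(L^s).
\]
But Lemma \ref{capelli} with $\psi=\gamma$ gives $\dim_{\F_p}\gamma(\cA_l)\gg l^s$. This contradiction proves that $b$ exists.

The form $\psi(a)=\gamma(bab)$ is nonzero, since $\psi(e)=\gamma(b)^2$. Take the elements $c_h$ of Lemma \ref{capelli} for this form and put $a_h=bc_hb$. Then (i) and (iii) hold. By \eqref{WW},
\[
U_F\,b\,(c_h-hc_1)\,b\subset W(c_h-hc_1)\,b\subset W'b=0,
\]
which is (ii).
\end{proof}

\section{Disjunctivity of AMZVs}\label{secmain}
In this section, we prove a general criterion and apply it to the multizeta system.

\subsection{The criterion}
\begin{thm}\label{criterion}
Let $n$ be admissible. If $Z_1,\ldots,Z_m$ have an $n$-system for which $z$ is injective, then $(Z_1/\Pi^n,\ldots,Z_m/\Pi^n)$ is disjunctive in base $T$.
\end{thm}
\begin{proof}
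Throughout, $d$ is large, and $\delta$ denotes a positive constant that we decrease when necessary.

{\it Step 1: a polynomial relation.} Suppose that some block does not occur. Concatenating it with its negative, we obtain a block $(b_{i,l})_{1\leq i\leq m,\,0\leq l<L}$ such that neither it nor its negative occurs. Put
\[
P:=\prod_{i,l}\bigl((X_{i,l}-b_{i,l})^{p-1}-1\bigr),\qquad s:=\deg P=(p-1)mL.
\]
By Lemma \ref{reading}, $P$ vanishes at $X_{i,l}=\chi_d(T^l\lambda_ig)$ for every $g\in\cW$ of length at most $\delta q^d$. In each monomial of $P$, replace $X_{i,l}$ by $T^l\lambda_i$ and products by tensor products. This gives tensors $\Xi_j\in U^{\otimes j}$, with $\Xi_s=\bigotimes_{i,l}(T^l\lambda_i)^{\otimes(p-1)}$, such that
\begin{equation}\label{relation}
\sum_{j=0}^s\chi_d^{\otimes j}(\Xi_ja)=0\qquad(a\in\cA_{\delta q^d}).
\end{equation}

{\it Step 2: independent shifts.} Take the $a_h$ of Proposition \ref{key}. The element $\lambda^{\otimes s}e$ is a nonzero multiple of $f^{\otimes s}$, and $e$ is a polynomial in $[0]$. So there is $t\geq0$ with $\phi^{\otimes s}(\lambda^{\otimes s}[0]^ta_1)\neq0$. Taking $a=[0]^ta_h$ in \eqref{relation} gives
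\[
\chi_d^{\otimes s}\bigl(h\,\Xi_s[0]^ta_1\bigr)=0\qquad(h\in R,\ \|h\|\leq\delta q^d).
\]
Put $\Theta=\sum_{\pi\in\mathfrak{S}_s}\pi(\Xi_s)[0]^ta_1$. Permutations of the factors commute with $\cA$ and preserve $\chi_d^{\otimes s}$. Taking for $h$ the sum of all permutations of a monomial, we obtain
\begin{equation}\label{box}
\chi_d^{\otimes s}\bigl(T_1^{l_1}\cdots T_s^{l_s}\,\Theta\bigr)=0\qquad(|l_1|,\ldots,|l_s|\leq\delta q^d).
\end{equation}
One component of $\bphi^{\otimes s}(\Theta)$ is the product of $\phi^{\otimes s}(\lambda^{\otimes s}[0]^ta_1)$, the number $((p-1)!)^{mL}$, and a nonempty sum of distinct monomials in the $T_i$. Thus $\bphi^{\otimes s}(\Theta)\neq0$.

{\it Step 3: a linear relation.} Choose a finite $\F_p$-subspace $U_1\subset U$ with $\Theta\in U_1^{\otimes s}$. Let $K_d$ be the set of $u\in U_1$ with $\chi_d(T^lu)=0$ for all $|l|\leq\delta q^d$. By \eqref{box}, $\Theta$ vanishes in $(U_1/K_d)^{\otimes s}$. So there is $u_d\in K_d$ with $\bphi(u_d)\neq0$.

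Since $U_1$ is finite, the finite form of van der Waerden's theorem gives $u\in U_1$, an integer $t'\geq1$ and infinitely many $d$ such that $u_{d+jt'}=u$ for $0\leq j\leq{\rm rank}\,U$. For these $d$ and $j$, and for $|l|\leq\delta q^d$, Lemma \ref{window} gives
\[
\chi_d(T^lu[0]^{jt'})=\chi_{d+jt'}(T^lu)=0.
\]

{\it Step 4: a vanishing $\theta$-adic value.} The projector $u\mapsto\rho_{\bphi(u)}$ is a polynomial over $k_0$ in $[0]^{t'}$ of degree at most ${\rm rank}\,U$. Clearing denominators, we find $c\neq0$ such that the truncation $u'$ of $\rho_c$ lies in $U$ and, for infinitely many $d$, satisfies $\chi_d(T^lu')=0$ for all $|l|\leq\delta q^d/2$. By the choice of $D$ and the bound on the coefficients of $\rho_c$, the difference $z(c)-u'(x_d)B_d$ is divisible by $T^{q^d}$ for large $d$. So every coefficient of $z(c)$ vanishes. This contradicts the injectivity of $z$.
\end{proof}

\subsection{Applications to AMZVs}
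The following theorem contains Theorem \ref{main}, because $\cI_r\subset\cI$.

\begin{thm}\label{refined}
Let $n$ be admissible, and let $Z_1,\ldots,Z_m$ be $k$-linear combinations of AMZVs of weight at most $n$ and depth at most $r$. Then both parts of Theorem \ref{main} hold with $\cI_r$ in place of $\zeta_A(q-1)\AZ$.
\end{thm}
\begin{proof}
In case (ii), Proposition \ref{divisible} shows that $z$ is injective for the multizeta system, and Theorem \ref{criterion} applies. In case (i), the coordinates $(Z_i)_\beta$ satisfy the hypotheses of (ii). The $(Z_i)_\beta/\Pi^n$ are the coordinates of the $Z_i/\Pi^n$, so the claim follows.
\end{proof}

By Theorem \ref{grading}, every nonzero $Z\in\AZ_{\leq w}$ can be written as $\zeta_A(q-1)^{e(Z)}Z'$ with $Z'\notin\cI$ and $Z'\in\AZ_{\leq w-e(Z)(q-1)}$. We say that $n$ is {\it admissible for $Z$} if $n\geq w$ and $n':=n-e(Z)(q-1)$ is admissible. These $n$ have positive density, and $Z/\Pi^n\in k^\times Z'/\Pi^{n'}$.

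\begin{cor}\label{corent}
Let $0\neq Z\in\AZ$ and let $n$ be admissible for $Z$. Then $Z/\Pi^n$ has entropy at least $(\log p)/(q-1)$ in base $\theta$. This applies to every AMZV.
\end{cor}
\begin{proof}
Some coordinate of $Z'$ lies outside $\cI$. By Theorem \ref{main} (ii), $Z'/\Pi^{n'}$ has at least $p^L$ blocks of length $(q-1)L$. Now apply Lemma \ref{entropy}. AMZVs are nonzero by \cite[Theorem 2.1]{H}.
\end{proof}

\begin{cor}\label{cormax}
Let $q=p$.
\begin{itemize}
\item[(i)] Let $Z$ be an AMZV whose weight $w$ is prime to $p-1$, and let $n$ be admissible for $Z$. Then $Z/\Pi^n$ is disjunctive in base $\theta$. For $p=2$ this covers every multizeta value.
\item[(ii)] Let $p>2$, and let $n$ be admissible and prime to $p-1$. Then $\zeta_A(n;\epsilon)/\Pi^n$ is disjunctive in base $\theta$ for every $\epsilon\in\F_p^\times$.
\end{itemize}
\end{cor}
\begin{proof}
(i) Let $\chi$ be the character of $Z$. The conjugates of $Z'$ are homogeneous and lie outside the homogeneous ideal $\cI$. Their characters $\chi c^{-w}$ $(c\in\F_p^\times)$ are distinct. So they are linearly independent modulo $\cI$, and Theorem \ref{main} (i) and Lemma \ref{entropy} apply.

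(ii) The conjugates of $\zeta_A(n;\epsilon)$ are nonzero and have distinct characters. All weights occurring in $\cI_1$ are divisible by $p-1$, and $n$ is not. So Theorem \ref{refined} applies with $r=1$.
\end{proof}
For example, $\zeta_A(5)/\Pi^5$ is disjunctive when $q=3$. Finally, we return to the products considered in \cite{F}.

\begin{cor}\label{corprod}
For every $q$, neither the Laurent series of polynomial complexity nor those of zero entropy are closed under multiplication.
\end{cor}
\begin{proof}
Both classes contain $1/\Pi$ by \cite{F}. By Corollary \ref{corent} with $Z=1$, the power $1/\Pi^{pq-1}$ has positive entropy.
\end{proof}

\section*{Appendix. Explicit computation of the orders}
We prove Lemma \ref{levels}. Let $v$ be the valuation with $v(1/\theta)=1$. Write $n=\sum n_iq^i$ in base $q$, and let $\tau_1\leq\tau_2\leq\cdots$ list each $q^i$ exactly $n_i$ times. Since $n$ is admissible, there are at least $q$ terms, $\tau_1=1$ and $\tau_q>1$. Put $\sigma_i=\tau_1+\cdots+\tau_i$.

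\begin{applem}
For $1\leq a<q$ and $j\geq1$, we have $\gamma_{[a]}\neq0$ and
\[
v(\kappa_{a,j}-1)=j\sigma_{q-1}+\tau_q-\tau_a.
\]
\end{applem}

These numbers are positive multiples of $q-1$. The group that they generate contains $\sigma_{q-1}$ and all $\tau_a-\tau_1$, hence also $(q-1)\tau_1=q-1$. So the orders at $T=\infty$ have greatest common divisor $1$. In particular one of them is prime to $p$, and it remains so when $j$ is increased by a multiple of $p$. Thus Lemma A implies Lemma \ref{levels}.

\begin{proof}[Proof of Lemma A]
(I) {\it Reduction to a matrix product.} If the word $w$ is the base $q$ expansion of $M$, with digit sum $t$, then $fw=\theta^ty^{-M}f$. So $\gamma_w=\theta^t\hat\gamma_M$, where $\hat\gamma_M$ is the limit as $l\to\infty$ of the coefficient of $y^{Mq^l}$ in $f$. Hence $\kappa_{a,j}=\hat\gamma_{aq^j+1}/\hat\gamma_a\hat\gamma_1$. Put
\[
g(y)=\sum_ig_iy^i:=\prod_i(1-y/\theta^{q^i})^{n_i}.
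\]
Then $\prod_{i\geq0}g(y^{q^i})$ is $f$ times a polynomial with constant term $1$. The valuation of the coefficient of $y^M$ in $f$ is at least the digit sum of $M$, and the digit sum of $Mq^l-i$ tends to infinity with $l$ for fixed $M,i\geq1$. So we may compute $\hat\gamma_M$ from $\prod g(y^{q^i})$ instead of $f$.

We sort the representations $M=\sum k_iq^i$ by their carries. For this, define
\[
M_a:=(g_{a+qi-i'})_{0\leq i,i'\leq n},\qquad\text{so that}\quad M_0=\begin{pmatrix}1&0\\{\bf c}&M'\end{pmatrix},
\]
and let ${\bf r}=(1,(1-M')^{-1}{\bf c})^{\rm tr}$ be the limit of the first column of $M_0^l$. Then $\hat\gamma_a$ and $\hat\gamma_{aq^j+1}$ are the entries of index $0$ of $M_a{\bf r}$ and $M_aM_0^{j-1}M_1{\bf r}$. Write $M_1{\bf r}=\hat\gamma_1{\bf r}+(0,{\bf d})^{\rm tr}$. Since $M_0{\bf r}={\bf r}$, we obtain
\begin{equation}\label{difference}
\hat\gamma_{aq^j+1}-\hat\gamma_a\hat\gamma_1=\sum_{i\geq1}g_{a-i}\,(M'^{\,j-1}{\bf d})_i.
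\end{equation}

(II) {\it Valuations of the entries.} We have $v(g_i)\geq\sigma_i$. Equality holds for $0\leq i\leq q$, because the leading coefficient is, up to sign, a binomial coefficient $\binom{n_t}{l}$ that is prime to $p$ in both admissible cases. Put $\beta=\tau_q$. By convexity of $i\mapsto\sigma_i$,
\begin{align}
v(g_i)&\geq\sigma_{q-1}+\beta(i-q+1)&&(i\in\mathbb{Z}),\label{convex1}\\
v(g_{a-i})&\geq\sigma_a-\beta i&&(0\leq a<q,\ i\geq0).\label{convex2}
\end{align}
Call a vector $X=(X_i)_{i\geq1}$ {\it dominant of order $t$} if $v(X_1)=t$ and $v(X_i)>t+\beta(i-1)$ for $i\geq2$. By \eqref{convex1}, $M'X$ is then dominant of order $t+\sigma_{q-1}$.

(III) {\it Conclusion.} By \eqref{convex1}, ${\bf c}=(g_{qi})_{i\geq1}$ is dominant of order $\sigma_q$. Hence so is $(1-M')^{-1}{\bf c}$, and $v({\bf r}_i)>\beta i$ for $i\geq1$. Now \eqref{convex2} gives $v(\hat\gamma_a)=\sigma_a$. In particular $\gamma_{[a]}\neq0$ and $v(\hat\gamma_1)=1$. For $i\geq1$, \eqref{convex1} and $\beta>1$ give
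\[
v\bigl((M_1{\bf r})_i\bigr)\geq\sigma_{q-1}+\beta(qi-q+2)\geq\sigma_q+\beta i>1+\sigma_q+\beta(i-1).
\]
So ${\bf d}$ is dominant of order $1+\sigma_q$. By \eqref{convex2} applied to $a-1$, the term $i=1$ has strictly the smallest valuation in \eqref{difference}. This valuation is $\sigma_{a-1}+(j-1)\sigma_{q-1}+1+\sigma_q$. Subtracting $v(\hat\gamma_a\hat\gamma_1)=\sigma_a+1$ gives the formula.
\end{proof}

\end{document}
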